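\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\ev}{ev}
\title{A short proof of the deep-hole classification\\
for full-length Reed--Solomon codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Chen and Huang classified the deep holes of the full-length Reed--Solomon
codes over $\F_q$, in all dimensions $2\le k\le q-2$, for $q>19683$.
We give a short, self-contained proof of their theorem, valid for every
even $q$ and every odd $q\ge211$. In the lower dimensions, we sum the
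first three powers of the tangent polynomials of a planar arc over the
lines of the plane. This gives linear equations that force a deep hole to
have degree $k$. The higher dimensions follow from a random
three-colouring of the field and an induction. No completion theorem for
arcs, tangent envelope or character sum is needed.
\end{abstract}
\begin{quote}\small
\noindent\textbf{Keywords:} Deep hole; Reed--Solomon code; lemma of tangents;
normal rational curve; $o$-polynomial.\par
\noindent\textbf{2020 Mathematics Subject Classification:}
Primary 94B05; Secondary 51E21.
\end{quote}

\section{Introduction}
Let $q$ be a prime power and $2\le k\le q-2$. The full-length
Reed--Solomon code of dimension $k$ over the field $\F_q$ is
\[
 \RS(\F_q,k)=\{(f(x))_{x\in\F_q}:f\in\F_q[X],\ \deg f<k\}.
\]
A word $u\in\F_q^q$ is a \emph{deep hole}, or is \emph{deep}, if its
Hamming distance from the code is as large as possible. We identify each
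word with the polynomial of degree less than $q$ that interpolates it.
Any word agrees with some codeword in $k$ positions, and a word of degree
$k$ agrees with no codeword in more. Hence $u$ is deep if and only if it
agrees with no codeword in $k+1$ positions. In particular, the words of
degree $k$ are deep; they are called \emph{canonical}.

The problem of finding the other deep holes belongs equally to finite
geometry. An \emph{arc} in $\PG(d,q)$ is a set of points, no $d+1$ of
which lie in a hyperplane. The standard example is the \emph{normal
rational curve} (NRC), which in suitable coordinates consists of the
points $(1:a:\cdots:a^d)$, $a\in\F_q$, and $(0:\cdots:0:1)$. For even
$q\ge4$, the plane also contains arcs of size $q+2$, the
\emph{hyperovals}, and these are described by $o$-polynomials. The set
$\mathcal O_q$ of \emph{normalized $o$-polynomials} consists of the
permutation polynomials $h$ of degree less than $q$, with $h(0)=0$ and
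$h(1)=1$, such that for each $s\in\F_q$ the map
\begin{equation}\label{eq:opoly}
 h_s(z)=\frac{h(s+z)+h(s)}{z}\quad(z\ne0),\qquad h_s(0)=0,
\end{equation}
also permutes $\F_q$.

The conjecture of Cheng and Murray~\cite{CM} predicts that, apart from
exceptions in characteristic two, every deep hole is canonical. One group
of partial results restricts the degree of the word; see Li and
Wan~\cite{LW}, Cafure, Matera and Privitelli~\cite{CMP}, and, more
recently, Fan~\cite{Fan}. Another restricts the dimension. For odd $q$,
the case $k=2$ amounts to Segre's theorem on ovals~\cite{Segre}. Zhuang,
Cheng and Li~\cite{ZCL} treated $k<p$ in odd characteristic $p$, and
Kaipa~\cite{Kaipa} derived the range $k\ge\lfloor(q-1)/2\rfloor$ from the
work of Seroussi and Roth~\cite{SR}.

Two independent papers of 2026 reach all dimensions. Chen and
Huang~\cite[Theorem~1.1]{CH} do so for $q>19683$. They use the bounds of
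Segre, Voloch and Ball--Lavrauw for planar arcs up to dimension about
$\sqrt q$, and then quartic functionals and a weighted independent-set
inequality until Kaipa's range begins. Fang~\cite{Fang} proves the
conjecture for $k\ge3$ over every finite field. He starts from the
tangent-envelope hypersurface of an arc in $\PG(k,q)$, identifies a
hyperplane section of it in terms of a discriminant, and computes its
first transverse coefficient. This settles $k\le q/2$ for even $q$ and
$k\le(q+2)/3$ for odd $q$. A count of local obstructions, with separate
arguments for small fields, fills the remaining gap below Kaipa's range.

We prove the following statement, which contains the theorem of Chen and
Huang, using only elementary properties of finite fields.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power and $2\le k\le q-2$.
\begin{enumerate}
\item[(i)] Suppose that $q$ is odd and $q\ge211$. Then the deep holes of
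$\RS(\F_q,k)$ are exactly the canonical words.
\item[(ii)] Suppose that $q$ is even and $k\ge3$. If $k\ne q-3$, the deep
holes are exactly the canonical words. If $k=q-3$, they are the canonical
words and the words
\begin{equation}\label{eq:nucleus}
 \lambda X^{q-2}+f(X),\qquad\lambda\in\F_q^*,\quad\deg f<q-3.
\end{equation}
\item[(iii)] Suppose that $q$ is even and $k=2$. Then the deep holes are
exactly the words $ah(X)+bX+c$ with $a\in\F_q^*$, $b,c\in\F_q$ and
$h\in\mathcal O_q$, and the word determines $a,b,c$ and $h$.
\end{enumerate}
\end{theorem}

The hypothesis $q\ge211$ enters through a single union bound and is needed
only when $k>(q+2)/3$. We do not treat those dimensions over smaller odd
fields; for them the reader is referred to~\cite{Fang,Kaipa}.

The main step of the proof is a double count. A deep hole projects to an
arc in the affine plane, and Segre's lemma of tangents says that suitably
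scaled tangent polynomials take opposite values at the two ends of each
secant. Their odd powers therefore cancel when summed over all lines, and
so do their squares in characteristic two. The squares give linear
equations for the word at once. In odd characteristic, we obtain such
equations by comparing the cubes with the first powers. This covers the
two ranges for which Fang uses the envelope. Beyond them, it is enough to
find one small subset of $\F_q$ that contains a two-element orbit of every
projective involution.

Several ingredients come from earlier work. The lemma of tangents is due
to Segre~\cite{Segre}, and scaled forms of it appear in~\cite{Ball,BL}.
The planar projection is the one used in~\cite{CH,Fan}. The equations that
we reach for even $q$ occur in the proof of \cite[Lemma~5.4]{CH}, where
they depend on completing the projection to a hyperoval. Those for odd $q$
are, after summation by parts, constraints on the Wronskian studied by
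Fang~\cite[Section~4]{Fang}, who also uses the sum of the missing slopes.
The induction in the higher dimensions follows Seroussi and
Roth~\cite{SR} and Storme~\cite{Storme}, and random subsets of a conic go
back to Kov\'acs~\cite{Kovacs}. Our contribution is the double count of
Lemma~\ref{lem:moments}, together with the observation that it reaches far
enough for a crude random choice to finish the proof.

We mention two consequences, which were stated for $q>19683$
in~\cite{CH}. In both, $q$ is even or $q\ge211$. The first is the
geometric form of the classification.

\begin{corollary}\label{cor:nrc}
Let $1\le t\le q-3$, with $t\notin\{2,q-3\}$ if $q$ is even. A
$(q+1)$-arc of $\PG(t,q)$ that shares $q$ points with an NRC coincides
with that curve.
\end{corollary}

The second concerns the elementary symmetric polynomials
$e_0=1,e_1,\ldots,e_t$ in $t$ variables.

\begin{corollary}\label{cor:symmetric}
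Let $t$ be as in Corollary~\ref{cor:nrc}. Every nonconstant $\F_q$-linear
combination of $e_0,\ldots,e_t$ vanishes at a point of $\F_q^t$ with
pairwise distinct coordinates.
\end{corollary}

Section~\ref{sec:prelim} restates the problem in terms of a linear
functional. Section~\ref{sec:tangents} proves the lemma of tangents and
settles $k=2$. Section~\ref{sec:moments} carries out the double count.
Section~\ref{sec:high} handles the higher dimensions and proves
Theorem~\ref{thm:main}. The corollaries are deduced in
Appendix~\ref{app:cor}.

\section{Preliminaries}\label{sec:prelim}
Let $\mathcal P_d$ be the space of polynomials over $\F_q$ of degree at
most $d$, and let $[X^j]g$ be the coefficient of $X^j$ in $g$. For
$S\subseteq\F_q$, put $p_S(X)=\prod_{s\in S}(X-s)$. We use the two
standard identities
\begin{align}
 \sum_{x\in\F_q}g(x)&=-[X^{q-1}]g&&(\deg g<2q-2),\label{eq:sum}\\
 \prod_{c\in\F_q\setminus\{a\}}(a-c)&=-1&&(a\in\F_q).\label{eq:product}
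\end{align}
Set $t=q-k-1$, and attach to a word $u$ the linear functional
\[
 \mathcal L(g)=\sum_{x\in\F_q}u(x)g(x)\qquad(g\in\mathcal P_t).
\]
By \eqref{eq:sum},
\begin{equation}\label{eq:coefficients}
 \mathcal L(X^j)=-[X^{q-1-j}]u\qquad(0\le j\le t).
\end{equation}
Thus a deep word is canonical if and only if $\mathcal L$ vanishes on
$\mathcal P_{t-1}$.

Deepness itself is read from $\mathcal L$ by the syndrome criterion of
Kaipa~\cite[Proposition~1]{Kaipa}, which we use in the form given
in~\cite{CH}.

\begin{lemma}\label{lem:criterion}
The word $u$ is deep if and only if $\mathcal L(p_S)\ne0$ for all
$t$-subsets $S$ of $\F_q$.
\end{lemma}
\begin{proof}
Let $B=\F_q\setminus S$, so that $|B|=k+1$. The linear form
$w\mapsto\sum_{b\in B}w(b)p_S(b)$ on $\F_q^B$ is nonzero. By
\eqref{eq:sum}, it vanishes on the restrictions of the codewords, and
these form a hyperplane. Hence $\mathcal L(p_S)=0$ exactly when $u$ agrees
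with a codeword on $B$.
\end{proof}

The next fact passes from split polynomials to arbitrary ones; compare the
interpolation lemma in \cite[Section~3]{Fang}.

\begin{lemma}\label{lem:span}
Let $1\le n\le q-2$, and let $E$ run through the $n$-subsets of $\F_q$.
The polynomials $p_E$ span $\mathcal P_n$. If $q$ is odd, their squares
span $\mathcal P_{2n}$.
\end{lemma}
\begin{proof}
Fix an $(n+1)$-set $B\subset\F_q$ and an element $c\notin B$. The Lagrange
polynomials $\ell_a=p_{B\setminus\{a\}}$, $a\in B$, are a basis of
$\mathcal P_n$, so their products $\ell_a\ell_b$ span $\mathcal P_{2n}$.
For $a\ne b$ we have
\[
 (c-a)\ell_a+(b-c)\ell_b=(b-a)\,p_{(B\setminus\{a,b\})\cup\{c\}}.
\]
When $q$ is odd, squaring this identity expresses $\ell_a\ell_b$ as a
combination of three squares $p_E^2$.
\end{proof}

\section{Tangent polynomials and dimension two}\label{sec:tangents}
We begin by projecting a deep word $u$ to the plane. Choose a
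$(k-2)$-subset $E$ of $\F_q$, and put $P=p_E$ and
$\Omega=\F_q\setminus E$. Let $f$ be the polynomial of degree less than
$k-2$ that agrees with $u$ on $E$, with $f=0$ if $k=2$, and define
\[
 v(x)=\frac{u(x)-f(x)}{P(x)}\qquad(x\in\Omega).
\]
No three of the points $(x,v(x))$ lie on a line $Y=zX+c$, for otherwise
the codeword $f+(zX+c)P$ would agree with $u$ in $k+1$ positions. Hence,
for fixed $x\in\Omega$, the $q-k+1$ slopes
\[
 m_{xy}=\frac{v(y)-v(x)}{y-x}\qquad(y\in\Omega\setminus\{x\})
\]
are distinct. The \emph{tangent polynomial} at $x$ is the monic polynomial
\[
 T_x(Z)=Z^{k-1}-\sigma(x)Z^{k-2}+\cdots
\]
whose roots are the other $k-1$ elements of $\F_q$. Thus $\sigma(x)$ is
the sum of the slopes missing at $x$.

In these coordinates, Segre's lemma of tangents takes the following form.

\begin{lemma}\label{lem:tangents}
For distinct $x,y\in\Omega$,
\[
 P(x)T_x(m_{xy})=-P(y)T_y(m_{xy}).
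\]
\end{lemma}
\begin{proof}
Let $w$ run through $\Omega\setminus\{x,y\}$. Applying \eqref{eq:product}
with $a=m_{xy}$ and with $a=y$ gives
\[
 T_x(m_{xy})\prod_w(m_{xy}-m_{xw})=-1=P(y)(y-x)\prod_w(y-w).
\]
The quotient $v[x,y,w]=(m_{xy}-m_{xw})/(y-w)$ is the second divided
difference of $v$, so it is symmetric in $x,y,w$. Therefore
\[
 P(x)T_x(m_{xy})=\frac{(y-x)P(x)P(y)}{\prod_w v[x,y,w]},
\]
and the right side changes sign when $x$ and $y$ are interchanged.
\end{proof}

When the tangent polynomials are linear, this identity already gives the
classification.

\begin{lemma}\label{lem:two}
Let $k=2$. If $q$ is odd, every deep word is canonical. If $q$ is even,
part~\textup{(iii)} of Theorem~\ref{thm:main} holds.
\end{lemma}
\begin{proof}
Let $u$ be deep. Here $P=1$, $v=u$ and $T_x(Z)=Z-\sigma(x)$, so
Lemma~\ref{lem:tangents} reads
\[
 2m_{xy}=\sigma(x)+\sigma(y).
\]
If $q$ is odd, then $u[x,1,0]=m_{x1}-m_{x0}=(\sigma(1)-\sigma(0))/2$ is a
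constant $\lambda$ for $x\ne0,1$. Newton's interpolation formula gives
$u=u(0)+m_{01}X+\lambda X(X-1)$, so $u$ is canonical.

If $q$ is even, then $\sigma$ is a constant $b$, and the slopes at each
point are the elements of $\F_q\setminus\{b\}$. In particular, $u+bX$ is a
permutation. Put $c=u(0)$, $a=u(1)+b+c\ne0$ and $h=(u+bX+c)/a$. Then $h$
is a permutation fixing $0$ and $1$, and
\begin{equation}\label{eq:slopes}
 m_{s,s+z}=b+a\,h_s(z)\qquad(z\ne0).
\end{equation}
So each $h_s$ is a permutation, and $h\in\mathcal O_q$. Conversely, let
$u=ah+bX+c$ with $a\ne0$ and $h\in\mathcal O_q$. By \eqref{eq:slopes}, the
slopes at each point of the graph of $u$ are distinct and omit only $b$.
Hence $u$ is deep and determines $b$. It then determines $c=u(0)$,
$a=u(1)+b+c$ and $h$.
\end{proof}

\section{Tangent moments}\label{sec:moments}
We keep the notation of Section~\ref{sec:tangents}. For
$g\in\mathcal P_t$ we have $\deg(fg)<q-1$, and $u-f$ vanishes on $E$.
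Hence \eqref{eq:sum} gives
\begin{equation}\label{eq:transfer}
 \sum_{x\in\Omega}P(x)v(x)g(x)=\mathcal L(g)\qquad(g\in\mathcal P_t).
\end{equation}
Sums of this kind arise when a power of the tangent polynomials is summed
over the lines of the plane.

\begin{lemma}\label{lem:moments}
Let $j$ be a positive odd integer, or let $j=2$ and $q$ be even. Suppose
that $N=q-j(k-1)\ge0$. Then
\begin{equation}\label{eq:moments}
 \sum_{x\in\Omega}P(x)^j\bigl(j\sigma(x)g(x)+v(x)g'(x)\bigr)=0
 \qquad(g\in\mathcal P_N).
\end{equation}
\end{lemma}
\begin{proof}
By linearity we may take $g=X^i$ with $0\le i\le N$. We evaluate
\[
 \Sigma=\sum_{x\in\Omega}\ \sum_{z\in\F_q}
 \bigl(P(x)T_x(z)\bigr)^j\,z^{N-i}\bigl(xz-v(x)\bigr)^i
\]
in two ways. First, assign the term $(x,z)$ to the line of slope $z$
through $(x,v(x))$. The factor $z^{N-i}(xz-v(x))^i$ depends only on this
line, since $v(x)-xz$ is its intercept. Each line receives at most two
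terms. If it receives just one, then $T_x(z)=0$. If it receives two, they
cancel by Lemma~\ref{lem:tangents}, because $(-1)^j=-1$ in $\F_q$. Thus
$\Sigma=0$.

Second, for fixed $x$,
\[
 T_x(Z)^jZ^{N-i}\bigl(xZ-v(x)\bigr)^i
 =g(x)Z^q-\bigl(j\sigma(x)g(x)+v(x)g'(x)\bigr)Z^{q-1}+\cdots,
\]
where the omitted terms have lower degree in $Z$. Summing over $z$ by
\eqref{eq:sum}, we find that $\Sigma$ is the left side of
\eqref{eq:moments}.
\end{proof}

In characteristic two, taking squares removes the term containing $\sigma$.

\begin{lemma}\label{lem:even}
If $q$ is even and $3\le k\le q/2$, every deep word is canonical.
\end{lemma}
\begin{proof}
Take $j=2$ and $g=X^{2i+1}$ in \eqref{eq:moments}, where
$0\le2i\le q-2k$. By \eqref{eq:transfer}, we get
$\mathcal L(X^{2i}p_E)=0$. This holds for every $(k-2)$-set $E$, so
Lemma~\ref{lem:span} shows that $\mathcal L$ vanishes on each space
$X^{2i}\mathcal P_{k-2}$. Since $k-2\ge1$, these spaces together span
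$\mathcal P_{q-k-2}=\mathcal P_{t-1}$.
\end{proof}

In odd characteristic, we eliminate $\sigma$ between two of the identities.

\begin{lemma}\label{lem:odd}
If $q$ is odd and $3\le k\le(q+2)/3$, every deep word is canonical.
\end{lemma}
\begin{proof}
Put $N=q-3(k-1)$, so that $N\ge1$ and $(2k-4)+N=t$. Let
$g\in\mathcal P_N$. We apply \eqref{eq:moments} to $g$ with $j=3$, and to
$P^2g\in\mathcal P_t\subseteq\mathcal P_{q-k+1}$ with $j=1$:
\[
 \sum_{\Omega}\bigl(3\sigma P^3g+vP^3g'\bigr)=0,\qquad
 \sum_{\Omega}\bigl(\sigma P^3g+vP\,(P^2g)'\bigr)=0.
\]
Subtract the first equation from three times the second. By
\eqref{eq:transfer}, the result says that
\[
 \Lambda(G,g):=\mathcal L(3G'g+2Gg')=0
\]
for $G=p_E^2$. As $E$ is arbitrary, Lemma~\ref{lem:span} shows that the
bilinear form $\Lambda$ vanishes on $\mathcal P_{2k-4}\times\mathcal P_N$.
Consequently
\[
 \mathcal L(Gg)=\Lambda(XG,g)-\Lambda(G,Xg)=0
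 \qquad(G\in\mathcal P_{2k-5},\ g\in\mathcal P_{N-1}),
\]
and $\mathcal L$ vanishes on $\mathcal P_{t-2}$. For a $t$-set $S$ we now
have
\[
 \mathcal L(p_S)=\mathcal L(X^t)-\mathcal L(X^{t-1})\sum_{s\in S}s.
\]

Every $c\in\F_q$ is the sum of some $t$-set. Indeed, one of the sets
$\{c\}$, $\{0,c\}$, $\varnothing$ has sum $c$ and size congruent to $t$
modulo $2$. It can be enlarged to size $t$ by pairs $\{s,-s\}$ with
$s\notin\{0,\pm c\}$, of which there are at least $(q-3)/2\ge t/2$.
Lemma~\ref{lem:criterion} therefore forces $\mathcal L(X^{t-1})=0$, and
$u$ is canonical.
\end{proof}

\section{Almost complete sets and completion of the proof}\label{sec:high}
For the higher dimensions we work in the dual of $\mathcal P_d$. Let
$\mathcal K_d$ consist of the nonzero multiples of the evaluations
$\ev_a\colon g\mapsto g(a)$, $a\in\F_q$, and of $[X^d]$. When $d=2$ and
$q$ is even, we also include the nonzero multiples of $[X^1]$.
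Projectively, $\mathcal K_d$ is an NRC, or in the last case a conic with
its nucleus. For $d\ge2$, no three of its points are collinear. This
follows from Vandermonde determinants, together with the fact that
$a^2\ne b^2$ for distinct $a,b$ in characteristic two.

Following \cite{BDMP}, call $A\subseteq\F_q$ \emph{almost complete} if
every nonzero functional on $\mathcal P_2$ outside $\mathcal K_2$ vanishes
at $(X-x)(X-y)$ for some distinct $x,y\in A$. Such sets exist with size
$O(\sqrt{q\log q})$, as shown there, but a much weaker bound is enough for
us.

\begin{lemma}\label{lem:cover}
If $q\ge4$ is even, there is an almost complete set of size $q/2+2$. If
$q\ge211$ is odd, there is one of size at most $q/3$.
\end{lemma}
\begin{proof}
Let $\mathcal M\notin\mathcal K_2$ be a nonzero functional on
$\mathcal P_2$, with values $\alpha,\beta,\gamma$ at $1,X,X^2$. Then
$\beta^2\ne\alpha\gamma$, and
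$\mathcal M((X-x)(X-y))=\alpha xy-\beta(x+y)+\gamma$ vanishes when
\[
 y=J(x)=\frac{\beta x-\gamma}{\alpha x-\beta}.
\]
The projective transformation $J$ of $\F_q\cup\{\infty\}$ is its own
inverse. It is not the identity, since $\alpha=\gamma=2\beta=0$ would put
$\mathcal M$ in $\mathcal K_2$. So $J$ has at most two fixed points and at
least $(q-1)/2$ orbits of size two. Discarding the orbit of $\infty$
leaves at least $(q-3)/2$ disjoint pairs in $\F_q$. We need a set that
contains one of these pairs for each $\mathcal M$.

For even $q$ there are at least $q/2-1$ pairs, so any set that omits only
$q/2-2$ elements will do.

For odd $q$, give each element of $\F_q$ one of three colours, uniformly
and independently. A given colour class contains none of the pairs of
$\mathcal M$ with probability at most $(8/9)^{(q-3)/2}$. Up to scalars
there are $q^2$ choices of $\mathcal M$. Since $(9/8)^6>2$, the
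probability that some class is not almost complete is at most
\[
 3q^2(8/9)^{(q-3)/2}<3q^2\,2^{-(q-3)/12}.
\]
The right side decreases for $q\ge35$. It is less than $1$ at $q=211$,
because $3\cdot211^2<\frac54\cdot2^{17}<2^{208/12}$. Hence in some
colouring all three classes are almost complete, and we take the smallest.
\end{proof}

A single almost complete set controls functionals of every degree. The
following induction is essentially that of \cite{SR,Storme}.

\begin{lemma}\label{lem:induction}
Let $A$ be almost complete, let $d\ge1$, and let
$A\subseteq W\subseteq\F_q$ with $|W|\ge|A|+d$. If a functional
$\mathcal M$ on $\mathcal P_d$ satisfies $\mathcal M(p_S)\ne0$ for all
$d$-subsets $S$ of $W$, then $\mathcal M\in\mathcal K_d$.
\end{lemma}
\begin{proof}
Clearly $\mathcal M\ne0$. This suffices for $d=1$, and the case $d=2$
follows from the definition of an almost complete set. For $d\ge3$, define
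functionals on $\mathcal P_{d-1}$ by $\mathcal M_0(g)=\mathcal M(g)$ and
$\mathcal M_1(g)=\mathcal M(Xg)$. For each $w\in W\setminus A$, the
functional
\[
 \mathcal M_1-w\mathcal M_0\colon\ g\longmapsto\mathcal M\bigl((X-w)g\bigr)
\]
satisfies the hypothesis with $d-1$ and $W\setminus\{w\}$, so it lies in
$\mathcal K_{d-1}$ by induction. There are at least three choices of $w$.
If $\mathcal M_0$ and $\mathcal M_1$ were linearly independent, these
choices would give three distinct collinear points of $\mathcal K_{d-1}$.
Therefore $\mathcal M_0=0$, or $\mathcal M_1=a\mathcal M_0$ for some
$a\in\F_q$. In the first case $\mathcal M$ is a multiple of $[X^d]$. In
the second, $\mathcal M(X^i)=a^i\mathcal M(1)$ for $0\le i\le d$, so
$\mathcal M$ is a multiple of $\ev_a$.
\end{proof}

It remains to put the two ranges of dimensions together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Canonical words are deep. So are the words \eqref{eq:nucleus} when $q$ is
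even and $k=q-3$, by Lemma~\ref{lem:criterion}: in that case $t=2$, and
\eqref{eq:coefficients} gives
$\mathcal L((X-x)(X-y))=\lambda(x+y)\ne0$ for $x\ne y$.

Lemma~\ref{lem:two} settles $k=2$, including part~(iii). Now let $k\ge3$
and let $u$ be deep. By Lemmas~\ref{lem:even} and~\ref{lem:odd}, we may
assume that $k\ge q/2+1$ if $q$ is even, and that $k>q/3$ if $q$ is odd.
In both cases Lemma~\ref{lem:cover} provides an almost complete set $A$
with $|A|\le k+1=q-t$. Lemma~\ref{lem:criterion} allows us to apply
Lemma~\ref{lem:induction} with $W=\F_q$ and $d=t$, and we obtain
$\mathcal L\in\mathcal K_t$.

The functional $\mathcal L$ is not a multiple of any $\ev_a$, since
$\ev_a(p_S)=0$ whenever $a\in S$. If it is a multiple of $[X^t]$, then $u$
is canonical. The only other possibility is that $q$ is even, $t=2$ and
$\mathcal L$ is a nonzero multiple of $[X^1]$. Then $k=q-3$, and $u$ has
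the form \eqref{eq:nucleus} by \eqref{eq:coefficients}.
\end{proof}

\appendix
\section{Proofs of the corollaries}\label{app:cor}
Put $k=q-t-1$. The hypotheses on $q$ and $t$ ensure, by
Theorem~\ref{thm:main}, that all deep holes of $\RS(\F_q,k)$ are
canonical. By \eqref{eq:coefficients}, every functional on $\mathcal P_t$
is the functional $\mathcal L$ of some word $u$.

\begin{proof}[Proof of Corollary~\ref{cor:nrc}]
The projective stabilizer of an NRC is transitive on its points. We may
therefore assume that the curve is $\mathcal K_t$, that the $q$ shared
points are the $\ev_a$, and that the last point of the arc is
$\mathcal L$. For a $t$-set $S$, the points $\ev_s$ with $s\in S$ span the
hyperplane of functionals vanishing at $p_S$. The arc condition thus gives
$\mathcal L(p_S)\ne0$, and $u$ is deep by Lemma~\ref{lem:criterion}. Hence
$u$ is canonical, and $\mathcal L$ is the point $[X^t]$ of the curve.
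\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symmetric}]
Given a nonconstant combination $\sum_r c_re_r$, choose $u$ with
$\mathcal L(X^{t-r})=(-1)^rc_r$ for $0\le r\le t$. Then $\mathcal L$ does
not vanish on $\mathcal P_{t-1}$, so $u$ is not deep. By
Lemma~\ref{lem:criterion}, some $t$-set $S$ satisfies
$\sum_r c_re_r(S)=\mathcal L(p_S)=0$.
\end{proof}

\end{document}
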